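\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathcal{H}_p}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp decay of Morrey extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $p>n\ge2$, we find the leading term at infinity of the extremals of Morrey's inequality on $\R^n$. It is a nonzero multiple of the $p$-harmonic dipole. We also show that every bounded $p$-harmonic function on an exterior domain approaches its limit at least as fast as the dipole does, provided that $n\le5$ or that $p$ is close to $n$. In the plane, we compute the coefficient of the dipole and the sharp constant in Morrey's inequality.
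\end{abstract}

\section{Introduction}

Let $p>n\ge2$, and let $C_*$ be the least constant for which Morrey's inequality
\[
\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}\le C_*\left(\int_{\R^n}|Du|^pdx\right)^{1/p}
\]
holds. Hynd and Seuffert \cite{HS1} proved that nonconstant extremals exist, and that they all come from a single one by similarities of $\R^n$ and affine changes of the values. We single out the \emph{normalized extremal} $u$, whose H\"older ratio is largest at $\pm e_n$ and which satisfies $u(\pm e_n)=\pm1$. It is bounded, odd in $x_n$, positive for $x_n>0$, and solves
\begin{equation}\label{PDE}
-\Delta_pu=2^{n-1}C_*^{-p}(\delta_{e_n}-\delta_{-e_n}).
\end{equation}

The main theorem of \cite{HS2} states that $u(x)$, $|x||Du(x)|$ and $r^{p-n}\int_{|x|>r}|Du|^pdx$ tend to $0$ at infinity. That paper also gives an unspecified power rate. The best rate we know of is due to Hynd, Larson and Lindgren \cite{HLL}, who showed that $|u|+|x||Du|=O(|x|^{-\alpha})$ for each
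\[
\alpha<\beta_p:=\frac{3-p+2\sqrt{p^2-3p+3}}{3(p-1)}.
\]
Here $\beta_p>1/3$ is the exponent of Aronsson's singular solution in a half-plane \cite{Ar}.

We will identify the exact behavior of $u$. Let $\theta=\arcsin(x_n/|x|)$. There is a unique $\beta=\beta(n,p)>0$ for which a function of the form
\[
U(x)=|x|^{-\beta}f(\theta),\qquad f(0)=0,\quad f'(0)=1,
\]
is positive and $p$-harmonic in $\{x_n>0\}$. This goes back to Tolksdorf \cite{To} and Porretta and V\'eron \cite{PV}. We use the version of Llorente, Manfredi, Troy and Wu (Theorems 1.1, 1.2 and 4.1 and Corollary 1.3 of \cite{LMTW}), which also gives $f\in C^2[0,\pi/2]$, $f'>0$ on $[0,\pi/2)$, $f'(\pi/2)=0$ and
\begin{equation}\label{betaBounds}
\frac{n-1}{p-1}\le\beta\le\frac{p+n-3}{2p-3}<1.
\end{equation}
We extend $U$ to be odd in $x_n$ and call it the \emph{dipole}.

\begin{thm}\label{mainThm}
Suppose $p>n\ge2$ and $u$ is the normalized extremal. There are positive constants $c,C,\delta$, depending only on $n$ and $p$, such that
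\begin{equation}\label{expansion}
|u(x)-cU(x)|\le \frac{C|U(x)|}{|x|^{\delta}}\quad\text{and}\quad |Du(x)-cDU(x)|\le \frac{C}{|x|^{\beta+1+\delta}}
\end{equation}
for $|x|\ge4$. In particular,
\[
\lim_{r\to\infty}r^{p-n+p\beta}\int_{|x|>r}|Du|^pdx=c^p\int_{|x|>1}|DU|^pdx>0.
\]
\end{thm}

We have $\beta(2,p)=\beta_p$, and we will check that $\beta(n,p)>\beta_p$ for $n\ge3$. So the endpoint left open in \cite{HLL} is attained in the plane and exceeded in every higher dimension.

Theorem \ref{mainThm} relies on the antisymmetry of $u$. Without any symmetry, Theorem 1.2 of \cite{HS2} provides $A,\alpha>0$, depending on $n$ and $p$, such that
\begin{equation}\label{decay}
\osc_{|x|\ge r}v\le\frac{A\|v\|_\infty}{r^\alpha},\qquad r>1,
\end{equation}
for every bounded $p$-harmonic $v$ on $\{|x|>1\}$. Finding the best $\alpha$ is harder, since there is no half-space in which to compare $v$ with $U$.

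\begin{thm}\label{DecayThm}
Suppose $p>n\ge2$. Estimate \eqref{decay} fails for every $\alpha>\beta$. It holds with $\alpha=\beta$ if
\begin{enumerate}
\item[(i)] $n\le5$, or
\item[(ii)] $p<n+\varepsilon_n$, where $\varepsilon_n>0$ depends only on $n$.
\end{enumerate}
In the remaining cases, it holds with $\alpha=(n-2)/(p-2)$.
\end{thm}

This applies in particular to the multipole solutions in section 5 of \cite{HS2}. We expect $\alpha=\beta$ to be admissible for all $p>n$, but we have not proved this when $n\ge6$ and $p\ge n+\varepsilon_n$.

Finally, we compute $c$ when $n=2$. The same calculation gives $C_*$, whose value was posed as an open problem in \cite{HS1}. Set
\[
\nu_j=\frac{p-2+\sqrt{(p-2)^2+(p-1)j^2}}{2}\quad\text{and}\quad \Pi(s)=\prod_{j=1}^\infty\frac{1+s/\nu_{2j-1}}{1+s/\nu_{2j}}.
\]

\begin{thm}\label{PlaneThm}
Suppose $p>n=2$. Then $g:=|Du(0)|$ equals $\frac{p-2}{p-1}\Pi(1)$,
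\[
c=\frac1{g^{\beta}}\left(\frac{2(\beta+1)(p-2)}{\pi\sqrt{p^2-3p+3}}\,\Pi\Big(\frac{\beta}{\beta+1}\Big)\right)^{\beta+1},
\]
and
\[
C_*^{-p}=\pi\left(\frac{p-2}{p-1}\right)^{p-1}\Pi(1)^{p-2}\,\Pi(2-p).
\]
\end{thm}

We first collect some properties of the dipole. The three theorems are then proved in order.

\section{The $p$-harmonic dipole}

Throughout, we abbreviate
\[
N=p-1,\qquad q=p-2,\qquad k=n-2,\qquad\kappa=p-n,
\]
so that $q=k+\kappa$. We write $\Hp$ for the set of bounded $p$-harmonic functions on $\{|x|>1\}$.

\subsection{Known estimates}

We will use three standard facts.

\smallskip
(A) Bounded $p$-harmonic functions satisfy interior $C^{1,\alpha}$ estimates, uniformly for $p$ in compact subsets of $(1,\infty)$ \cite{Li}. They are smooth where their gradient is nonzero.

\smallskip
(B) Each $v\in\Hp$ has a limit at infinity, and $|x||Dv|\to0$. If $v_1,v_2\in\Hp$ and $r>1$, then $v_1-v_2$ attains its extreme values over $\{|x|\ge r\}$ on $\{|x|=r\}$ (Proposition 2.1 and Lemma 4.1 of \cite{HS2}).

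\smallskip
(C) Suppose $p\ge2$ and $v_1,v_2$ are $p$-harmonic, with $|v_i|\le M$ and $|Dv_2|\ge1/M$. Then $w=v_1-v_2$ solves
\[
\dv(\mathbf aDw)=0,\qquad \mathbf a=\int_0^1D\mathcal A(Dv_2+sDw)\,ds,\qquad\mathcal A(z)=|z|^{p-2}z.
\]
The integral $\int_0^1|Dv_2+sDw|^{q}ds$ is at least a fixed multiple of $|Dv_2|^q$. So on compact subsets, $\mathbf a$ is uniformly elliptic and H\"older continuous, with bounds that depend on $v_1,v_2$ only through $M$. The linear $C^{1,\alpha}$ estimates, the strong maximum principle and Hopf's lemma \cite{FG} therefore apply to $w$.

\smallskip
We will also write $x=e^t\omega$ with $(t,\omega)\in\R\times S^{n-1}$. Let $\nabla$ denote differentiation on this cylinder,, so that $|\nabla v|=|x||Dv|$. Where $\nabla v\ne0$, the $p$-Laplace equation reads
\begin{equation}\label{cyl}
\tr\nabla^2v+q\,\frac{\nabla^2v(\nabla v,\nabla v)}{|\nabla v|^2}-\kappa v_t=0.
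\end{equation}

\subsection{The angular profile}

By odd reflection, $U$ is $p$-harmonic in $\R^n\setminus\{0\}$. Its gradient never vanishes, so it is smooth there.

\begin{lem}\label{dimLem}
If $p>n+1$, then $\beta(n+1,p)>\beta(n,p)$. In particular, $\beta>1/3$ whenever $p>n\ge2$.
\end{lem}
\begin{proof}
Use the exponent and profile from dimension $n$ to define $V=|x|^{-\beta}f(\theta)$ on the upper half of $\R^{n+1}$. There the left side of \eqref{cyl} equals $-e^{-\beta t}(f'\tan\theta+\beta f)<0$. By comparison, the dipole $\tilde U$ of $\R^{n+1}$ satisfies $\tilde U\le CV$ for $|x|\ge1$. Thus $\beta(n+1,p)\ge\beta(n,p)$.

If equality held, choose the least such $C$. Then $CV-\tilde U$ has an interior zero or a vanishing normal derivative on the boundary. The strong maximum principle and Hopf's lemma exclude both.
\end{proof}

For $0<\theta<\pi/2$, put
\[
T_0=\frac{\beta f}{f'},\qquad\sigma=-\frac{f''}{f'},\qquad\tau=\tan\theta,\qquad B_\gamma=q\gamma+\kappa.
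\]
Substituting $U=e^{-\beta t}f$ in \eqref{cyl} gives
\begin{equation}\label{ODE}
\sigma=\beta T_0+h(1+T_0^2),\qquad\text{where}\quad h:=\frac{B_\beta T_0-k\tau}{N+T_0^2}.
\end{equation}
Consequently, $T_0'=\beta+\sigma T_0=(1+T_0^2)(\beta+hT_0)$. We also set
\begin{equation}\label{rho}
\varrho=\frac\kappa N\left(1+\frac1\beta\right),\qquad\text{so that}\quad\varrho<\frac{4\kappa}N<4.
\end{equation}

\begin{lem}\label{profileLem}
For $0<\theta<\pi/2$,
\[
T_0\le\beta\tau\qquad\text{and}\qquad0\le h(N+T_0^2)\le\kappa(1+\beta)T_0.
\]
In particular, $f$ is concave. Moreover, if $s>1$ and $s\ge\varrho$, then
\begin{equation}\label{fprime}
\frac1{f'^2}\le(1+T_0^2)\left(\frac{1+sT_0^2}{1+T_0^2}\right)^{\frac s{s-1}}\le1+s^{\frac s{s-1}}T_0^2.
\end{equation}
\end{lem}
\begin{proof}
1. Let $B=B_\beta$ and $y=T_0/\tau$. Then $y\to\beta$ as $\theta\to0$. At the pole, \eqref{cyl} gives $(n-1)f''=-\beta(B+\beta)f$, so $y\to(n-1)/(B+\beta)$ as $\theta\to\pi/2$. By \eqref{betaBounds}, $\beta(B+\beta)\ge n-1$ and hence $\beta B>k$. Also $B>k\beta$. Thus both limits of $y$ lie in $[k/B,\beta]$.

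Next, observe that
\[
\frac{\tau y'}{T_0^2}=\frac{\beta-y}{T_0^2}+\beta-\frac1y+\left(B-\frac ky\right)\frac{1+T_0^2}{N+T_0^2}.
\]
For fixed $y>\beta$, the right side is strictly increasing in $T_0=y\tau$. So $y$ cannot reach such a level with $y'\ge0$ and later return to it with $y'\le0$. Hence $y\le\beta$. For fixed $y<k/B$, the right side is strictly decreasing, and in the same way $y\ge k/B$. The latter inequality says that $h\ge0$. The former gives $BT_0-k\tau\le(B-k\beta)T_0=\kappa(1+\beta)T_0$.

2. The function $G=f'^2(1+T_0^2)$ satisfies $G(0)=1$ and $(\log G)'=-2h$. Since $h\le s\beta T_0$,
\[
-\frac{d\log G}{d(T_0^2)}=\frac{h/T_0}{(1+T_0^2)(\beta+hT_0)}\le\frac s{(1+T_0^2)(1+sT_0^2)}.
\]
Integration gives the first inequality in \eqref{fprime}. The second follows from the convexity of $z\mapsto(1+(s-1)z)^{s/(s-1)}$ on $[0,1]$, applied at $z=T_0^2/(1+T_0^2)$.
\end{proof}

\section{The far field of extremals}

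Theorem \ref{mainThm} follows from the next proposition, the limit of the energy being obtained by integrating \eqref{expansion}. The proof is the usual oscillation argument for the ratio of two positive solutions. For its use with the $p$-Laplacian, see Lewis and Nystr\"om \cite{LN}. A related Liouville theorem appears in the appendix of \cite{BGV}.

\begin{prop}\label{oddProp}
Suppose $u\in\Hp$ is odd in $x_n$ and positive for $x_n>0$. Then \eqref{expansion} holds for some $c,C,\delta>0$.
\end{prop}
\begin{proof}
1. For $r\ge2$, let $m(r)$ and $M(r)$ be the infimum and supremum of $u/U$ on $\{|x|=r,\ x_n>0\}$. By (A) and Hopf's lemma for positive $p$-harmonic functions \cite{To}, $0<m(r)\le M(r)<\infty$. As $u$ is odd, its limit at infinity is $0$. The comparison principle then gives
\[
m(r)U\le u\le M(r)U\qquad\text{in }\{|x|\ge r,\ x_n>0\}.
\]
In particular, $m$ is nondecreasing and $M$ is nonincreasing. The functions $u_r(x)=r^\beta u(rx)$ are uniformly bounded on $\Omega=\{1<|x|<4\}$.

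2. Suppose $m(r)<M(r)$. The functions
\[
\frac{u_r-m(r)U}{M(r)-m(r)}\qquad\text{and}\qquad\frac{M(r)U-u_r}{M(r)-m(r)}
\]
are odd in $x_n$, are nonnegative for $x_n>0$, and have sum $U$. One of them, say $w$, satisfies $w(2e_n)\ge U(2e_n)/2$.

By (C), the functions $w$ which arise in this way are precompact in $C^1_{\rm loc}(\Omega)$. Each limit solves a linear elliptic equation with H\"older coefficients. It is therefore positive on the upper half of $\Omega$ and has a positive normal derivative on $\Omega\cap\{x_n=0\}$. It follows that $w\ge\vartheta U$ on $\{|x|=2,\ x_n>0\}$, for some $\vartheta\in(0,1)$ independent of $r$. Thus
\[
M(2r)-m(2r)\le(1-\vartheta)(M(r)-m(r)).
\]

3. Iteration gives $M(r)-m(r)\le Cr^{-\delta}$. So $m$ and $M$ have a common limit $c\ge m(2)>0$, and the first estimate in \eqref{expansion} holds. The second follows from the gradient estimate in (C), applied to $u_r-cU$ on $\{|x|=2\}$.
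\end{proof}

We will also need to vary $p$.

\begin{cor}\label{contCor}
The exponent $\beta$ and the profile $f\in C^1[0,\pi/2]$ depend continuously on $p\in(n,\infty)$. They tend to $1$ and $\sin\theta$ as $p\to n$.
\end{cor}
\begin{proof}
Let $p_j\to p\ge n$, and rescale the corresponding dipoles to equal $1$ at $e_n$. By (A) and \eqref{betaBounds}, a subsequence converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$. The limit $V$ is $p$-harmonic, homogeneous of negative degree, odd in $x_n$ and positive for $x_n>0$.

If $p>n$, Proposition \ref{oddProp} forces $V=cU$. If $p=n$, the degree is $-1$. Inversion preserves $n$-harmonic functions, and their bounded isolated singularities are removable. So $V(z/|z|^2)$ is $C^1$ on $\R^n$ and homogeneous of degree $1$. It is therefore equal to $z_n$.
\end{proof}

\section{Optimal flatness}

We now prove Theorem \ref{DecayThm}. The example $v=U$ rules out $\alpha>\beta$. We begin with $p$ near $n$, which will be the starting point of a continuation in $p$.

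\subsection{Exponents close to $n$}

For $a\ne0$, let $U_a$ be $|a|$ times the rotated dipole with axis $a/|a|$, and put $U_0=0$. The following argument is an improvement of flatness that is uniform in $a$, in the manner of Imbert and Silvestre \cite{IS}.

\begin{prop}\label{nearProp}
There is $\varepsilon_n>0$ such that \eqref{decay} holds with $\alpha=\beta$ for $n<p<n+\varepsilon_n$.
\end{prop}
\begin{proof}
1. Suppose $|w|\le1$ in the unit ball. Assume that either $w+a\cdot z$ is $n$-harmonic for some $a\in\R^n$, or $\Delta w+(n-2)w_{z_nz_n}=0$. Then $w$ has an interior $C^{1,\alpha}$ bound that depends only on $n$. Indeed, use (A) if $|a|\le1$, and use (C) after dividing by $|a|$ if $|a|>1$. So we can fix $R=R(n)>2$ such that every such $w$ satisfies
\begin{equation}\label{flat}
\osc_{|z|=1/R}\big(w-Dw(0)\cdot z\big)\le\frac1{4R}.
\end{equation}

2. We claim that if $p$ is close to $n$, then for every $v\in\Hp$ and $a\in\R^n$ there is $a'$ with
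\begin{equation}\label{improve}
\osc_{|x|>R}(v-U_{a'})\le\frac1{2R}\osc_{|x|>1}(v-U_a).
\end{equation}
Otherwise there are counterexamples $p_j\to n$, $v_j$, $a_j$. Normalize them so that $w_j=v_j-U_{a_j}$ has oscillation $1$, $|w_j|\le1$, and $a_j=|a_j|e_n$. Along a subsequence, one of two things happens.

If $a_j\to a$, then $w_j$ converges locally uniformly to a function $w_\infty$ for which $w_\infty+a\cdot x/|x|^2$ is $n$-harmonic. If $|a_j|\to\infty$, then $v_j/|a_j|$ and $U_{a_j}/|a_j|$ both tend to $x_n/|x|^2$ in $C^1_{\rm loc}$. By (C), $w_j$ then converges locally uniformly to a solution $w_\infty$ of the $n$-Laplace equation linearized at $x_n/|x|^2$.

In either case, conformal invariance shows that $w(z)=w_\infty(z/|z|^2)$ satisfies one of the equations in step 1. The singularity at $0$ is removable because $w$ is bounded.

Let $b=Dw(0)$. For $|\omega|=1$ and $a\ne0$, we have $|D_aU_a(\omega)-\omega|\le\|f-\sin\|_{C^1}$. So Corollary \ref{contCor} gives $U_{a_j+b}-U_{a_j}\to b\cdot x/|x|^2$ uniformly on $\{|x|=R\}$. By \eqref{flat} and (B), \eqref{improve} holds with $a'=a_j+b$ for large $j$. This contradiction proves the claim.

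3. Start from $a_0=0$ and apply \eqref{improve} at the scales $R^j$. We obtain $a_j$ with
\[
\osc_{|x|>R^j}(v-U_{a_j})\le(2R)^{-j}\osc v.
\]
Since $\beta<1$, homogeneity gives $\osc_{|x|=1}(U_{a_{j+1}}-U_{a_j})\le2^{1-j}R\osc v$. Summing, we find $|a_j|\le C\osc v$. Hence $\osc_{|x|>R^j}v\le CR^{-j\beta}\osc v$.
\end{proof}

\subsection{A maximum principle for the gradient}

The next lemma is a computation of Bernstein type.

\begin{lem}\label{Bernstein}
Let $v$ be $p$-harmonic and $\psi\in C^2(\R)$. Suppose $e^{\psi(t)}|\nabla v|$ has a positive local maximum at a point where $\gamma:=\psi'\ge0$. Then at this point, with $S=v_t/|\nabla v|$,
\[
(1+\gamma)\left[(k-q\gamma)(1-S^2)+\frac{\kappa(N\gamma+\kappa)}{n-1}S^2\right]+\psi''(1+qS^2)\le0.
\]
\end{lem}
\begin{proof}
We compute in Euclidean coordinates. Put $\ell=\log|Dv|$, $\nu=Dv/|Dv|$ and $\mathbf A=I+q\,\nu\otimes\nu$. Let $D'\ell$ and $H$ be the restrictions of $D\ell$ and $D^2v/|Dv|$ to $\nu^\perp$. The equation $\tr(\mathbf AD^2v)=0$ says that $\tr H=-N\ell_\nu$. Its derivative in the direction $\nu$ is $\mathbf A_{ij}v_{ijl}\nu_l=-2q|Dv||D'\ell|^2$. Since
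\[
\ell_{ij}=\frac{v_{ijl}\nu_l}{|Dv|}+\frac{v_{il}v_{lj}}{|Dv|^2}-2\ell_i\ell_j,
\]
we obtain
\[
\tr(\mathbf AD^2\ell)=|H|^2-N\ell_\nu^2-q|D'\ell|^2\ge\frac{N\kappa}{n-1}\ell_\nu^2-q|D'\ell|^2.
\]
For $\Psi=\log|x|+\psi(\log|x|)$, we have
\[
|x|^2\tr(\mathbf AD^2\Psi)=(1+\gamma)(k+q-2qS^2)+\psi''(1+qS^2).
\]
At the maximum, $D\ell=-(1+\gamma)x/|x|^2$ and $\tr(\mathbf AD^2(\ell+\Psi))\le0$. The assertion follows by adding.
\end{proof}

\begin{cor}\label{explicitCor}
If $p>n\ge3$, then \eqref{decay} holds with $\alpha=k/q$.
\end{cor}
\begin{proof}
Fix $\alpha\in(0,k/q)$ and $L>1$. For $0\le\gamma\le\alpha$, the bracket in Lemma \ref{Bernstein} is at least some $c_0>0$. Choose $\psi$ with $0\le\psi'\le\alpha$ and $|\psi''|<c_0/N$, equal to $\alpha t$ for $t\le L$ and constant for large $t$. By (B) and the lemma, the maximum of $e^\psi|\nabla v|$ over $\{|x|\ge2\}$ occurs on $\{|x|=2\}$. Let $L\to\infty$ and $\alpha\to k/q$. This gives $|Dv|\le C\|v\|_\infty|x|^{-1-k/q}$ for $|x|\ge2$, which we integrate along rays.
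\end{proof}

\subsection{A two-point estimate}

To reach the exponent $\beta$, we use $f$ as a modulus of continuity on spheres, as Andrews and Clutterbuck \cite{AC} do for parabolic equations. The difficulty here is that the radial derivatives at the two contact points need not match, so the two points see different operators. The next lemma shows that a moderate mismatch has a favorable effect.

Given $\theta\in(0,\pi/2)$, $\gamma\in(0,\beta]$ and $m\in\R$, define
\[
T=\frac\gamma\beta T_0,\qquad T_1=T+m,\qquad T_2=T-m,
\]
\[
\lambda_i=\left(\frac{1+T_i^2}{1+NT_i^2}\right)^{1/2},\qquad a_i=\sqrt N\lambda_i^2,\qquad b_i=\frac{qT_i}{1+NT_i^2}\qquad(i=1,2).
\]
Let $a=(a_1+a_2)/2$ and $b=(b_1+b_2)/2$. Note that $1/N\le a^2+b^2\le N$ and $|b|\le qT$. Finally, set
\[
E=\gamma(T+2b)+\frac\kappa N(T+b)-\sigma(a^2+b^2)+\frac k4\left[\frac{(\lambda_1-\lambda_2)^2}\tau-(\lambda_1+\lambda_2)^2\tau\right],
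\]
\[
\eta=\frac1{1+pT^2},\qquad Q=\frac{1+(2-3\eta)\gamma+4\gamma/\kappa}{1+\gamma}>0.
\]

\begin{lem}\label{algLem}
If $n\le5$ and $m^2\le2T^2+Q$, then $E\le-(1-\gamma/\beta)\sigma/N$.
\end{lem}
\begin{proof}
1. Let $l=\gamma B_\gamma/(\beta B_\beta)\le\gamma/\beta$, and define
\[
\tilde\tau=l\tau,\qquad\tilde h=\frac{B_\gamma T-k\tilde\tau}{N+T^2}=lh\,\frac{N+T_0^2}{N+T^2},\qquad\tilde\sigma=\gamma T+\tilde h(1+T^2).
\]
The quotient $(1+T^2)/(N+T^2)$ increases with $T$, and $B_\gamma/(1+\gamma)$ is nondecreasing in $\gamma$. So Lemma \ref{profileLem} gives
\begin{equation}\label{tilde}
\tilde\sigma\le\frac\gamma\beta\sigma,\qquad0\le N\tilde h\le\kappa(1+\gamma)T,\qquad\frac1\tau\le\frac\gamma T.
\end{equation}
It follows that $E\le-(1-\gamma/\beta)\sigma/N+E_0+E_1$, where
\begin{align*}
E_0&=\gamma(T+2b)+\frac\kappa N(T+b)-\tilde\sigma(a^2+b^2)-\frac{k\tilde\tau}2(\lambda_1^2+\lambda_2^2),\\
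E_1&=\frac k4(\lambda_1-\lambda_2)^2\left(\tilde\tau+\frac\gamma T\right).
\end{align*}
It remains to show that $E_0+E_1\le0$.

2. Put $P=T_1T_2=T^2-m^2$ and $J=(1+NT_1^2)(1+NT_2^2)$. Expanding, we find
\begin{align*}
J&=(1-NP)^2+4NT^2,& J(a^2+b^2)&=N(1-P)^2+p^2T^2,\\
Jb&=qT(1+NP),& \tfrac12J(\lambda_1^2+\lambda_2^2)&=(1-P)(1-NP)+2pT^2.
\end{align*}
Insert these in $JE_0$, along with the definition of $\tilde\sigma$ and $k\tilde\tau=(q\gamma+\kappa)T-\tilde h(N+T^2)$. Collecting the coefficients of $\gamma$, $\kappa$ and $\tilde h$ yields
\[
JE_0=-qm^2\Big[(3q+4)\gamma T+2\kappa T+\tilde h(pT^2+NP-N)\Big].
\]

3. The numbers $\sqrt J\lambda_1$ and $\sqrt J\lambda_2$ are the lengths of the vectors $(1,T_1,\sqrt NT_2,\sqrt NP)$ and $(1,T_2,\sqrt NT_1,\sqrt NP)$. So $J(\lambda_1+\lambda_2)^2\ge4/\eta$ by the triangle inequality. We also have $J(\lambda_1^2-\lambda_2^2)=-4qTm$. Therefore
\[
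JE_1\le qm^2\big[\eta qT^2k\tilde\tau+\eta kq\gamma T\big]\le qm^2\big[(1-\eta)(B_\gamma T-N\tilde h)+3\eta q\gamma T\big],
\]
where we used $k\le3$. Since $p>N$ and $q\ge\kappa$, we conclude that
\begin{align*}
J(E_0+E_1)&\le-qm^2\Big[\big((2-2\eta)q\gamma+(1+\eta)\kappa+4\gamma\big)T-N\tilde h(\eta+m^2-2T^2)\Big]\\
&\le-qm^2\big[\kappa(1+\gamma)T-N\tilde h\big](\eta+Q).
\end{align*}
This is nonpositive by \eqref{tilde}.
\end{proof}

To keep the mismatch moderate, we track the full gradient as well. Let $\dist$ be the geodesic distance on $S^{n-1}$. For $v\in\Hp$ and $t>0$, define
\[
\Lambda(t)=\max\left\{\sup_{\omega\ne\omega'}\frac{v(t,\omega)-v(t,\omega')}{2f(\dist(\omega,\omega')/2)},\ \frac1K\max_\omega|\nabla v(t,\omega)|\right\},\qquad K^2=1+\frac{(n-1)\beta}{N\beta+\kappa}.
\]
By \eqref{rho},
\begin{equation}\label{Kbound}
K^2=1+\frac{1-\kappa/N}{1-\kappa/N+\varrho}\le\frac{8+2\varrho}{4+3\varrho}.
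\end{equation}

\begin{prop}\label{keyProp}
Suppose $n\le5$, $v\in\Hp$ and $0.99\beta<\gamma_0<\beta$. Then $e^{\gamma_0t}\Lambda(t)$ has no positive local maximum.
\end{prop}
\begin{proof}
Suppose it has one. After translating $t$ and multiplying $v$ by a constant, we may assume that $e^{\gamma_0t}\Lambda(t)\le\Lambda(0)=1$ for $|t|\le t_*$.

1. \emph{The gradient.} We claim that
\begin{equation}\label{strictK}
\max_\omega|\nabla v(0,\omega)|<K.
\end{equation}
Suppose equality holds at some point. The tangential gradient there has length at most $1$, so $S^2\ge(K^2-1)(1-S^2)$. On the other hand, Lemma \ref{Bernstein} and the inequality $q\gamma_0-k\le\kappa\gamma_0$ give
\[
S^2\le\frac{(n-1)\gamma_0}{N\gamma_0+\kappa}(1-S^2).
\]
These are incompatible because $\gamma_0<\beta$.

2. \emph{The contact points.} For small $\epsilon>0$, let $f_\epsilon(s)=f((1-\epsilon)s)+\epsilon$. Let $\Lambda_\epsilon$ be the maximum of
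\[
\frac{v(t,\omega)-v(t,\omega')}{2e^{-\gamma_0t+t^4}f_\epsilon(\dist(\omega,\omega')/2)},\qquad|t|\le t_*,
\]
attained at $(t_\epsilon,\omega_1,\omega_2)$. Write $d=\dist(\omega_1,\omega_2)$ and $\theta=(1-\epsilon)d/2$. By \eqref{strictK}, $\liminf\Lambda_\epsilon\ge1$. The concavity of $f$ gives
\[
\Lambda_\epsilon\le\frac{e^{-t_\epsilon^4}}{1-\epsilon}\,\frac{f(\theta)}{f(\theta)+\epsilon}.
\]
Hence $\Lambda_\epsilon\to1$, $t_\epsilon\to0$ and $\epsilon/f(\theta)\to0$ as $\epsilon\to0$. Clearly $d>0$. Also $d<\pi$, since $f_\epsilon'(\pi/2)>0$ and a $C^1$ function cannot be touched from above at a conical peak.

Let $V(t,s)=\Lambda_\epsilon e^{-\gamma_0t+t^4}f_\epsilon(s)$. Divide $v$ and $V$ by $V_s(t_\epsilon,d/2)$, so that $V_s=1$ at this point. There, put $T=-V_t$ and define $\gamma$ by $T=\gamma T_0(\theta)/\beta$. The limits above show that $\gamma\to\gamma_0$ and
\begin{equation}\label{Vder}
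V_{tt}=(\gamma+o(1))T,\qquad V_{ts}=-\gamma+o(1),\qquad V_{ss}=-(1-\epsilon)\sigma(\theta).
\end{equation}
We take $\epsilon$ so small that $0.99\beta<\gamma<\beta$.

Put $v_1=v$ and $v_2=-v$. Let $X_i$ be the unit tangent at $\omega_i$ to the geodesic joining $\omega_1$ and $\omega_2$, pointing away from the other endpoint. The function
\begin{equation}\label{twopoint}
v_1(t,\omega)+v_2(t,\omega')-2V(t,\dist(\omega,\omega')/2)
\end{equation}
has a local maximum at $(t_\epsilon,\omega_1,\omega_2)$. Hence $\nabla v_i(t_\epsilon,\omega_i)=X_i-T_i\partial_t$, where $T_1=T+m$ and $T_2=T-m$ for some $m$. In particular, $v$ is smooth near both points. For small $\epsilon$, \eqref{strictK} gives
\begin{equation}\label{mgrad}
1+(T+|m|)^2\le K^2/f'(\theta)^2.
\end{equation}

3. \emph{Second variations.} Let $Y_1,\dots,Y_k$ be an orthonormal basis of $\{\omega_1,\omega_2\}^\perp$. After multiplication by $\lambda_i^2$, equation \eqref{cyl} for $v_i$ becomes
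\[
\nabla^2v_i[\partial_t-b_iX_i]+\nabla^2v_i[a_iX_i]+\sum_{j=1}^k\nabla^2v_i[\lambda_iY_j]+\frac\kappa N(T_i+b_i)=0.
\]
Here $\nabla^2v_i[Z]=\nabla^2v_i(Z,Z)$, and we used $N\lambda_i^2T_i=T_i+b_i$.

Move the two points along geodesics with the velocities shown in brackets. Their $t$ coordinates stay equal, so the second derivative of \eqref{twopoint} is nonpositive along each of these motions. In the first two, half the distance changes linearly, at the rates $-b$ and $a$. In each of the others, the cosine of the distance at time $s$ is
\[
\cos d\cos(\lambda_1s)\cos(\lambda_2s)+\sin(\lambda_1s)\sin(\lambda_2s).
\]
So the distance has first derivative $0$ and second derivative
\[
\tfrac12\big[(\lambda_1-\lambda_2)^2\cot(d/2)-(\lambda_1+\lambda_2)^2\tan(d/2)\big].
\]
Now add the inequalities and divide by $2$. Using \eqref{Vder}, $\tan(d/2)\ge\tau$ and $\beta T\le\sigma$, we obtain
\begin{equation}\label{Elower}
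E\ge-o(1)\sigma.
\end{equation}

4. \emph{The size of the mismatch.} For small $\epsilon$, \eqref{Elower} and Lemma \ref{algLem} force
\begin{equation}\label{mbig}
m^2>2T^2+Q.
\end{equation}
Since $(1+\sqrt2)^2>5.82$, \eqref{mgrad} then gives
\begin{equation}\label{contra}
1+Q+5.82\,T^2<K^2/f'(\theta)^2.
\end{equation}
We will reach a contradiction in each of three cases. Recall that $T_0<T/0.99$.

\emph{Case 1: $\varrho\le3$.} The function $s\mapsto\frac{8+2s}{4+3s}s^{s/(s-1)}$ increases for $s>1$, as its logarithmic derivative is
\[
\frac{s-1-\log s}{(s-1)^2}-\frac8{(4+s)(4+3s)}\ge\frac1{2s}-\frac8{(4+s)(4+3s)}>0.
\]
Its value at $3$ is $42\sqrt3/13<5.6$. If $\varrho\le1$, we instead let $s\to1$ in \eqref{fprime} and use $2e<5.6$. Either way, \eqref{fprime} and \eqref{Kbound} give
\[
K^2/f'^2\le K^2+5.6\,T_0^2\le K^2+5.72\,T^2.
\]
Next, $Q\ge(1-\gamma+4\gamma/\kappa)/(1+\gamma)$, and this lower bound is monotone in $\gamma$. At $\gamma=0$ it equals $1\ge K^2-1$. At $\gamma=\beta$ it is at least $4\beta/(\kappa\beta+\kappa)\ge K^2-1$. So $1+Q\ge K^2$, contradicting \eqref{contra}.

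In the other two cases $\varrho>3$. By \eqref{rho} and \eqref{Kbound}, this implies
\[
\beta<\tfrac12,\qquad\kappa>\tfrac34N,\qquad K^2\le\tfrac{14}{13}.
\]

\emph{Case 2: $\varrho>3$ and $T\le1$.} Here $z=T_0^2/(1+T_0^2)<0.51$, so $(1+3z)^{4/3}\le1+4.8z$ by convexity. Taking $s=4$ in \eqref{fprime} gives
\[
K^2/f'^2\le\tfrac{14}{13}(1+5.8\,T_0^2)\le\tfrac{14}{13}+6.4\,T^2.
\]
But $\eta\le1/(1+2T^2)\le1-\frac23T^2$ and $\gamma<\frac12$, so $Q\ge\frac13+\frac23T^2$. This again contradicts \eqref{contra}.

\emph{Case 3: $\varrho>3$ and $T>1$.} Here $\eta<1/3$, so $Q>1$. Also $\tau\ge T_0/\beta>2$, so $d>2.2$. With $\rho=\dist(\omega,\omega_2)$, consider the barrier
\[
W(t,\omega)=v(t_\epsilon,\omega_1)+\frac{\rho^2-d^2}{2d}+0.7\,(t-t_\epsilon).
\]
Since $f_\epsilon$ is concave, $v(t_\epsilon,\omega)-v(t_\epsilon,\omega_1)\le\rho-d$. Thus $v\le W$ for $t=t_\epsilon$, with equality at $\omega_1$. For $\rho<\pi$, the left side of \eqref{cyl} for $W$ is
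\[
\frac1d\left(1+k\rho\cot\rho+\frac{q\rho^2}{\rho^2+0.49\,d^2}\right)-0.7\kappa\le\frac{n-1+0.81\,q}{2.2}-0.7\kappa<0,
\]
because $n-1<\kappa/3$ and $q<4\kappa/3$.

It follows that $v-W$ has no local maximum with $t>t_\epsilon$ and $\rho<\pi$. It has none with $\rho=\pi$ either, since $W$ has a conical peak in $\omega$ there. As $v$ is bounded and $W\to\infty$, we conclude that $v\le W$ for all $t\ge t_\epsilon$. Hence $T_1\ge-0.7$. The same argument for $-v$ gives $T_2\ge-0.7$. So $m^2\le(T+0.7)^2<2T^2+1$, contradicting \eqref{mbig}.
\end{proof}

\subsection{Continuation in $p$}

\begin{proof}[Proof of Theorem \ref{DecayThm}]
In view of Proposition \ref{nearProp} and Corollary \ref{explicitCor}, only (i) remains. Let $\mathcal G$ be the set of pairs $(p,\vartheta)\in(n,\infty)\times(0.99,1)$ such that
\[
F(t)=e^{\vartheta\beta t}\Lambda(t)
\]
is nonincreasing on $(0,\infty)$ for every $v\in\Hp$.

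We make two observations. By Corollary \ref{contCor}, $F(t)$ is continuous in $t$, $p$, $\vartheta$ and $v\in C^1_{\rm loc}$. By Proposition \ref{keyProp}, if $F(t_1)<F(t_2)$ for some $t_1<t_2$, then $F$ is nondecreasing on $[t_2,\infty)$.

1. \emph{$\mathcal G$ is nonempty.} For $p<n+\varepsilon_n$, Proposition \ref{nearProp} and (A) give $F(t)\to0$. So $F$ is nonincreasing.

2. \emph{$\mathcal G$ is open.} Suppose that pairs $(p_j,\vartheta_j)\notin\mathcal G$ converge to $(p,\vartheta)\in\mathcal G$. After a dilation and a normalization, there are solutions $v_j$ for which $F_j(0)=1$ and $F_j$ is nondecreasing on $[0,\infty)$. By (B), their oscillations on $\{|x|\ge1\}$ are uniformly bounded. After subtracting constants, a subsequence converges in $C^1_{\rm loc}$ to some $v\in\Hp$. The corresponding $F$ is at least $1$ and is nondecreasing. It is also nonincreasing, as $(p,\vartheta)\in\mathcal G$. So $F$ is a positive constant, contrary to Proposition \ref{keyProp}.

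3. \emph{$\mathcal G$ is relatively closed.} Suppose that pairs $(p_j,\vartheta_j)\in\mathcal G$ converge to $(p,\vartheta)$. Let $v\in\Hp$ and $r>1$. Solving on large annuli and passing to the limit, we obtain $p_j$-harmonic functions $v_j$ on $\{|x|>r\}$ with $|v_j|\le\|v\|_\infty$ and $v_j=v$ on $\{|x|=r\}$. The usual exterior ball barriers show that these boundary values are attained uniformly in $j$. By (A) and (B), $v_j\to v$ in $C^1_{\rm loc}(\{|x|>r\})$. So $F$ is nonincreasing for $t>\log r$, and $r>1$ is arbitrary.

4. By connectedness, $\mathcal G$ contains every pair. Letting $\vartheta\to1$, we find that $e^{\beta t}\Lambda(t)$ is nonincreasing. By (A), $\Lambda(\log2)\le C\|v\|_\infty$. Therefore
\[
|Dv(x)|\le C\|v\|_\infty|x|^{-\beta-1},\qquad|x|\ge2.
\]
Integrating along rays and using (B), we obtain \eqref{decay} with $\alpha=\beta$.
\end{proof}

\section{Planar extremals}

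Now let $n=2$, and let $u$ be the normalized extremal. In the plane, the hodograph transformation linearizes the $p$-Laplace equation. Manfredi \cite{Ma} and Janfalk \cite{Ja} used it to describe isolated singularities. Amazigo \cite{Am} combined it with the Wiener--Hopf method to solve a crack problem for a power-law material. We follow the latter idea, expressed as a family of conservation laws so that $Du$ need not be inverted.

By \cite{HS1}, $u$ is even in $x_1$ and quasiconcave on $\{x_2>0\}$, and $Du\ne0$ away from $\pm e_2$. Hence $u_{x_1}\le0$ in the first quadrant, where we can write
\[
Du=e^\rho(-\sin\varphi,\cos\varphi),\qquad0\le\varphi\le\pi.
\]
We have $\varphi=0$ on the $x_1$-axis and on the segment from $0$ to $e_2$. On the ray above $e_2$, $\varphi=\pi$. With $g=|Du(0)|$, we also have
\begin{equation}\label{order}
|Du(x,0)|\le g\le|Du(0,y)|,\qquad x>0,\quad0<y<1.
\end{equation}
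The first inequality follows from $u(x,y)\le u(0,y)$. The second holds because $Nu_{x_2x_2}=-u_{x_1x_1}\ge0$ on the segment.

Let $\mu_j=\nu_j-q$, so that $\mu_j\nu_j=Nj^2/4$. The formula for $\beta=\beta_p$ is equivalent to $\mu_1=\beta/(\beta+1)$. Define
\[
G(s)=g^s\int_0^1|Du(0,y)|^{1-s}dy,\qquad H(s)=g^s\int_0^\infty|Du(x,0)|^{1-s}dx.
\]
Then $G(0)=u(e_2)=1$ and $G(1)=g$. By \eqref{order}, $G$ is holomorphic for $\re s>0$, and is continuous and bounded by $1$ for $\re s\ge0$. By \eqref{order} and Theorem \ref{mainThm}, $H$ is holomorphic for $\re s<\mu_1$ and bounded for $\re s\le\mu_1/2$.

\begin{lem}\label{WH}
Suppose $0<\re s<\mu_1$ and $\zeta^2=s(s+q)/N$. Then
\[
\frac{\zeta\sin(\pi\zeta)}s\,G(s)=\cos(\pi\zeta)\,H(s).
\]
\end{lem}
\begin{proof}
Let $X=(-\sin\varphi,\cos\varphi)$ and $Y=(-\cos\varphi,-\sin\varphi)$, and denote derivatives in these directions by subscripts. Then $\dv X=\varphi_Y$ and $\dv Y=-\varphi_X$. The symmetry of $D^2u$ and the $p$-Laplace equation read
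\[
\rho_Y=\varphi_X\qquad\text{and}\qquad N\rho_X+\varphi_Y=0.
\]
So the vector field $Z=e^{(1-s)\rho}(a(\varphi)X+b(\varphi)Y)$ satisfies
\[
\dv Z=e^{(1-s)\rho}\Big[(a'-sb)\varphi_X-\big((s+q)a+Nb'\big)\rho_X\Big].
\]
This vanishes for $a=\cos(\zeta(\pi-\varphi))$ and $b=\frac\zeta s\sin(\zeta(\pi-\varphi))$.

Apply the divergence theorem in the first quadrant. The flux through $\{|x-e_2|=r\}$ is $O(r^{\re s})$, since $|Du|\le C/r$ there by (A). The flux through $\{|x|=R\}$ is $O(R^{1-(\beta+1)(1-\re s)})$. Both vanish in the limit. There is no flux through the ray above $e_2$, because $b(\pi)=0$. The outward fluxes through the segment and the $x_1$-axis are $b(0)g^{-s}G(s)$ and $-a(0)g^{-s}H(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PlaneThm}]
1. Define
\[
\Pi_+(s)=\prod_{j=1}^\infty\frac{1-s/\mu_{2j-1}}{1-s/\mu_{2j}}.
\]
Since $\nu_j=\frac12(j\sqrt N+q)+O(1/j)$, both $\Pi$ and $\Pi_+$ converge to meromorphic functions. Note that
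\[
1-4\zeta^2/j^2=(1-s/\mu_j)(1+s/\nu_j).
\]
The product formulas for the sine and cosine therefore turn Lemma \ref{WH} into
\begin{equation}\label{factor}
\frac{\pi(s+q)}N\,\frac{G(s)}{\Pi(s)}=\Pi_+(s)H(s),\qquad0<\re s<\mu_1.
\end{equation}
The left side is holomorphic for $\re s>0$, and the right side for $\re s<\mu_1$. Together they define an entire function.

2. For $\re s\ge0$, the numbers $|1+s/\nu_j|$ decrease with $j$, so $|\Pi(s)|\ge1$. For $\re s\le0$, the numbers $|1-s/\mu_j|$ decrease to $1$, so $|\Pi_+(s)|\le|1-s/\mu_1|$. Our entire function is thus $O(1+|s|)$, and hence affine.

Moreover, $\Pi(s)\to\infty$ as $s\to+\infty$, because $\prod_j\nu_{2j}/\nu_{2j-1}$ diverges. So the entire function is constant. Letting $s\to0^+$ in \eqref{factor} shows that its value is $\pi q/N$. That is,
\[
G(s)=\frac{q\,\Pi(s)}{s+q}\qquad\text{and}\qquad H(s)=\frac{\pi q}{N\,\Pi_+(s)}.
\]
In particular, $g=G(1)=q\Pi(1)/N$.

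3. Integrate \eqref{PDE} over the upper half-plane. There is no flux at infinity, so
\[
C_*^{-p}=\int_0^\infty|Du(x,0)|^{p-1}dx=g^qH(-q).
\]
Since $\Pi_+(-q)\Pi(-q)=1$, this is the stated formula for $C_*$.

4. By Theorem \ref{mainThm}, $|Du(x,0)|\sim cx^{-\beta-1}$ as $x\to\infty$. Hence
\[
\lim_{s\to\mu_1^-}(\mu_1-s)H(s)=\frac{g^{\mu_1}c^{1-\mu_1}}{\beta+1}.
\]
At $s=\mu_1$, we have $\zeta=1/2$ and $d\zeta/ds=(2\mu_1+q)/N$. So by Lemma \ref{WH}, the same limit equals
\[
\frac{N\,G(\mu_1)}{2\pi\mu_1(2\mu_1+q)}=\frac{2q\,\Pi(\mu_1)}{\pi\sqrt{p^2-3p+3}}.
\]
Solving for $c$ completes the proof.
\end{proof}

\end{document}
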